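\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{geometry,amsmath,amssymb,mathtools,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=\upshape(\roman*)}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\BB}{\mathcal{B}}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[A sharp bound on $b_2$ via a Noether formula]{A sharp bound on $b_2$ for singular Lagrangian fibrations via a Noether formula}
\author{Claude}
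\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the sharp bound $b_2\leq 24$ for a class of singular symplectic varieties fibred in principally polarised abelian varieties over weighted projective spaces, with no assumption on their dimension. The class contains the record examples of Carini and of Liu--Liu--Xu. In particular, Carini's series over $\PP(1^n,2)$ is extremal in this class for every $n\leq 10$ and has no continuation in it.
\end{abstract}

\maketitle

\section*{Introduction}

No irreducible symplectic variety is known to have second Betti number larger than $24$. Besides O'Grady's smooth tenfold~\cite{OG}, two singular varieties in the literature reach this value: the $42$-dimensional example of Liu--Liu--Xu~\cite{LLX} and the $20$-dimensional example of Carini~\cite{Car}, who also reports a forthcoming one of Lin--Yamagishi with the same invariants. The first two are fibred in principally polarised abelian varieties, over $\PP(1^{15},2^6,3)$ and $\PP(1^{10},2)$ respectively. Carini's example is the last term of a series over $\PP(1^n,2)$ with $b_2=n+14$. The series stops at $n=10$ because del Pezzo surfaces have degree at most $9$, and one more term would give $b_2=25$. We show that the obstruction belongs to the fibration itself, and that it gives the same bound $24$ when the largest weight is any prime.

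\smallskip
Let $X$ be a projective, $\QQ$-factorial, terminal primitive symplectic variety of dimension $2n\geq4$, with a Lagrangian fibration
\[
\pi\colon X\to B=\PP(w_0,\dots,w_n),\qquad w_0\geq\dots\geq w_n,
\]
over a well-formed weighted projective space. Let $A$ be the Albanese variety of the generic fibre. We call $\pi$ \emph{principal} if
\begin{enumerate}[label=(P\arabic*)]
\item $\pi$ has \'etale local sections over every codimension-one point of $B$;
\item $A$ is principally polarised;
\item $A$ has no non-zero torsion point over $\CC(B)$.
\end{enumerate}
The \emph{discriminant} $\Delta\subset B$ is the union of the prime divisors around which $R^1\pi_\ast\ZZ$ has non-trivial monodromy. For $m\geq1$, let $B_m\subset B$ be the coordinate subspace spanned by the weights divisible by $m$. The singular locus of $B$ is the union of the $B_m$ with $m\geq2$. We call $\pi$ \emph{transversal} if $\Delta$ contains no non-empty $B_m$. For $\PP(1^n,2)$ this only says that the vertex is not in $\Delta$.

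\begin{thmx}\label{thm:A}
Let $\pi\colon X\to B$ be principal and transversal. Assume that the largest weight of $B$ is a prime $p$ and occurs once. Then
\[
b_2(X)\leq 24\qquad\text{and}\qquad \dim X\leq 22(p-1).
\]
Moreover:
\begin{enumerate}
\item if $B=\PP(1^n,2)$, then $n\leq10$ and $b_2(X)\leq n+14$;
\item if $b_2(X)=24$, then $B$ is $\PP(1^{10},2)$, $\PP(1^{15},2^6,3)$ or $\PP(1^{15},2^7,3)$.
\end{enumerate}
\end{thmx}

The varieties of Carini and of Liu--Liu--Xu satisfy the hypotheses; see \textsection\ref{subsec:examples}. Hence (i) is sharp for every $2\leq n\leq10$, and the first two bases in (ii) occur. We do not know whether the third does. No K3 surface or cubic fourfold enters the proof.

\smallskip
The main tool is an analogue of the fact that an elliptic K3 surface has $24=6\cdot2+12$ singular fibres. It requires neither transversality nor a condition on the weights. A \emph{theta divisor} is a prime divisor on $X$ which induces a principal polarisation on the general fibre. Put $|w|\coloneqq\sum w_i$ and $\ell\coloneqq\pi^\ast\OO_B(1)$.

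\begin{thmx}\label{thm:B}
Let $\pi\colon X\to B$ be principal.
\begin{enumerate}
\item Assume that $\rho(X)=2$ and that $X$ has a theta divisor $\Theta$. With the multiplicities of \textsection\ref{subsec:fibres},
\[
\deg\Delta=6|w|+12c,\qquad c\coloneqq-\frac{q_X(\Theta)}{2q_X(\Theta,\ell)},
\]
and either $c\leq0$ or $1/c$ is a positive integer.
\item Without these assumptions,
\[
b_2(X)\leq \frac{6|w|+12}{w_0}-2n+2.
\]
\end{enumerate}
\end{thmx}

We do not prove that $b_2\leq24$ for all primitive symplectic varieties. Theorem~\ref{thm:A} says nothing about fibrations which are not principal or not transversal, nor about bases whose largest weight is composite or repeated.

\subsection*{Where the number $24$ comes from}
The base is a cone, and the transcendental cohomology of $X$ embeds in the cohomology of the fibration over a general line of its ruling. Over $\PP(1^n,2)$, the Noether formula bounds the rank of the resulting lattice by $n+12$. The vertex puts $(\ZZ/2)^{2n}$ in its discriminant group, so the rank is at least $2n$. Thus $n\leq12$, and the values $11$ and $12$ are excluded by the signature of an even lattice modulo $8$. For odd $p$, every other singular stratum of $B$ gives the ruling line a topological symmetry, and the quotients supply the missing inequalities.

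\subsection*{Relation to previous work}
For manifolds, the bound $b_2\leq23$ is due to Guan in dimension four~\cite{Guan} and is proved in~\cite{High} in dimension at least $20$. Engel--Marquand~\cite{EM} report on a classification of the manifolds with $b_2\geq5$. The last two works use fibrations over $\PP^n$. For singular varieties, Fu--Menet prove $b_2\leq23$ for four-dimensional orbifolds~\cite{FM}, and~\cite{EFGMS} shows that the Lagrangian fibred ones form finitely many deformation types in each dimension.

For smooth $X$ over $\PP^n$, the degree of the discriminant was computed by Sawon~\cite{Saw}. Riemann--Roch for a relative theta divisor is used in~\cite{RO,DHMV}. The integrality of $1/c$ is Markman's integrality of reflections~\cite{Mar}, extended to singular varieties in~\cite{LMP}. Fu--Wang--Zheng~\cite{FWZ} bound $b_2$ by restricting to a line of $\PP^n$. Our Lemma~\ref{lem:lattice} is an integral form of Scott's inequality~\cite{Scott}, familiar for elliptic surfaces~\cite{CZ}. What we add is the formula over weighted bases and the use of their singular strata.

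\subsection*{Outline}
Section~\ref{sec:principal} reduces both theorems to fibrations of Picard number two with a theta divisor. Section~\ref{sec:noether} proves the Noether formula. Section~\ref{sec:lattices} studies the lattices attached to ruling lines and completes the proof of Theorem~\ref{thm:B}. Section~\ref{sec:bound} proves Theorem~\ref{thm:A} and treats the examples.

\subsection*{Notation and conventions}
We work over $\CC$ and follow~\cite{BL} for primitive symplectic varieties. The symplectic form is $\sigma$, the Beauville--Bogomolov--Fujiki form is $q_X$, and $T(X)\subset H^2(X,\QQ)$ is the transcendental part, an irreducible Hodge structure. The orbifold $[(\CC^{n+1}\setminus0)/\CC^\ast]$ with coarse space $B$ is denoted by $\BB$. The \emph{vertex} is $b_0=[1:0:\dots:0]$, and $n_m$ is the number of weights divisible by $m$. The degree of a divisor on $B$ is the weighted degree of its equation.

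We write $\VV$ for the local system $R^1\pi_\ast\ZZ$ over the smooth fibres and $V\cong\ZZ^{2n}$ for its stalk. For an automorphism $\tau$ of $V$, let $\Phi(\tau)$ be the torsion subgroup of $V/(\tau-1)V$.

\section{Principal Lagrangian fibrations}\label{sec:principal}

From now on $\pi\colon X\to B$ is principal. This section records its basic properties and replaces it by a more convenient fibration over the same base.

\subsection{Monodromy and isotropy}
The morphism $\pi$ is equidimensional, and its general fibre $F$ is an abelian variety~\cite{Sch}. The singular locus of $X$ has codimension at least $4$~\cite{Nam} and is stratified by symplectic manifolds~\cite{Kal}. Functions on $B$ Poisson commute, so $\pi(X^{\mathrm{sing}})$ has codimension at least $2$. By (P2), $V$ carries a monodromy-invariant unimodular symplectic form $\langle\,,\rangle$. Condition (P3) says that $V\otimes\QQ/\ZZ$ has no invariants.

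\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The monodromy invariants in $H^2(F,\QQ)$ form a line, and $\VV_\QQ$ is irreducible.
\item The morphism $\pi$ is smooth over the generic point of any prime divisor not contained in $\Delta$.
\item The variation $\VV$ extends to $\BB\setminus\Delta$, where $\sigma$ identifies its Hodge bundle with $T_\BB$. In particular, $V_\CC\cong T_b\BB\oplus T_b^\vee\BB$ as a representation of the isotropy group of any $b\notin\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Invariant classes come from a resolution of $X$. They therefore come from $X$, which is $\QQ$-factorial with rational singularities. The space $T(X)$ restricts to zero on $F$ because $\sigma$ does. Algebraic classes in $\ell^\perp$ restrict to zero by the Fujiki relation and the Hodge index theorem. This proves the first claim. The second follows since $\VV_\QQ$ is semisimple, and a decomposition would give two invariant classes.

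(ii) Let $R$ be the strict henselisation at that point. The generic fibre of $X_R$ has a rational point and good reduction. We get a birational map from the regular scheme $X_R$ to an abelian scheme. It is a morphism, and it is an isomorphism because both canonical bundles are trivial.

(iii) By (ii), the variation and the isomorphism $v\mapsto\iota_v\sigma$ are defined away from codimension $2$. Both extend in each orbifold chart.
\end{proof}

\subsection{Deformations and theta divisors}

\begin{lemma}\label{lem:deform}
Let $D$ be a Weil divisor on $X$ with $q_X(D,\ell)>0$. There are arbitrarily small locally trivial deformations $X_s$ of $X$ which are projective, $\QQ$-factorial and terminal, have $\rho(X_s)=2$, and carry deformations of the class of $D$ and of $\pi$. The fibration $\pi_s\colon X_s\to B$ is principal, and it is transversal if $\pi$ is.
\end{lemma}

\begin{proof}
Let $\mathcal X\to S$ be the germ of the locally trivial deformation along which $\ell$ and $D$ remain Hodge classes. By the local Torelli theorem, the projectivity criterion and the invariance of $\QQ$-factoriality~\cite{BL}, a very general fibre is projective, $\QQ$-factorial and terminal with $\rho=2$. Cartier multiples of $\ell$ and $D$ extend to $\mathcal X$. By local triviality, their roots $\ell$ and $D$ extend too, first over the smooth locus and then as flat families of reflexive sheaves.

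Fix $m>w_0$ divisible by all the weights. By~\cite[Thm.~A.1]{EFGMS}, all the direct images of $\OO(m\ell)$ on $S$ are locally free. Hence a general section of $\OO_X(m\ell)$ extends. It defines a flat family of cyclic covers with algebra $\bigoplus_{0\leq k<m}\OO(-k\ell)$. The central fibre has rational singularities, so $h^{2n}(\OO)$ is constant in this family~\cite{DJ}. By semicontinuity and duality, $h^0(X_s,k\ell)$ is constant for $0<k<m$. The coordinates of $B$ therefore extend and define $\mathcal X\to B\times S$.

The set of points of $B\times S$ over which this morphism is nowhere smooth is closed and has codimension at least $2$ in $B\times\{0\}$. So (P1) persists. By Lemma~\ref{lem:basic}(i) the principal polarisation is proportional to $D|_F$, so (P2) persists. The monodromy group of $\pi_s$ contains that of $\pi$, so (P3) persists. Finally, a limit of discriminant divisors is contained in $\Delta$ by Lemma~\ref{lem:basic}(ii), so transversality persists.
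\end{proof}

We use Sacc\`a's compactification theorem in the following form~\cite[Thm.~1]{Sac},~\cite[Thm.~3.1]{LLX}. Let $W\to B$ be a fibration of a smooth projective variety carrying a holomorphic $2$-form. Suppose that the open set $W_0$ where the form is non-degenerate contains the general fibres, and that its image contains all codimension-one points of $B$. Then $W_0$ is open in a projective, $\QQ$-factorial, terminal symplectic variety over $B$.

\begin{proposition}\label{prop:reduction}
There is a principal fibration $X'\to B$ with $\rho(X')=2$, with a theta divisor, and with $b_2(X')\geq b_2(X)$. It is transversal if $\pi$ is.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:deform} we may assume that $\rho(X)=2$. Put $K=\CC(B)$. Let $Q$ be the $A[2]$-torsor of symmetric theta divisors on $A$, and put $P=(A\times Q)/A[2]$. The tautological divisor descends to a theta divisor on $P$ defined over $K$. Let $W\to B$ be a smooth projective model of $P$.

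There are finite \'etale maps $X_K\to A\leftarrow P$ which are geometrically multiplications by integers. They induce isomorphisms on the holomorphic forms of smooth projective models. Indeed, filter forms by their degree along $B$. The graded pieces are fibrewise translation-invariant, so the trace is injective. Hence $h^{1,0}(W)=0$ and $h^{2,0}(W)=1$, and $W$ has the same rational transcendental Hodge structure as $X$. Let $\sigma_W$ span $H^{2,0}(W)$.

Let $R$ be the strict henselisation of $B$ at a codimension-one point. The torsor $Q$ is that of quadratic refinements of the Weil pairing on $A[2]$. Every $\tau\in\mathrm{Sp}_{2n}(\mathbb F_2)$ fixes such a refinement. Indeed, for any refinement $f$, the linear form $f\circ\tau-f$ vanishes on $\ker(\tau-1)$, so it equals $\lambda\circ\tau-\lambda$ for a linear form $\lambda$. Since inertia is procyclic, $P$ has a point over $\operatorname{Frac}R$. By (P1), so does $X_K$.

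Thus $X_R$ and $W_R$ are birational, and $\sigma^n$ corresponds to a constant multiple of $\sigma_W^n$. A component of the special fibre of $X_R$ cannot be exceptional over the regular scheme $W_R$, since $\sigma^n$ would vanish along it. It therefore gives a divisor of $W_R$ along which $\sigma_W$ is non-degenerate. The compactification theorem now yields a primitive symplectic variety $X''\to B$ with generic fibre $P$. It is principal, it has the same local system as $\pi$, and
\[
b_2(X'')\geq\dim T(X)+2=b_2(X).
\]

Apply Lemma~\ref{lem:deform} to $X''$ and the closure of the theta divisor of $P$, and call the result $X'$. On the generic fibre the deformed class contains a unique effective divisor. Its closure is prime by Lemma~\ref{lem:basic}(i), since a principal polarisation is a primitive class.
\end{proof}

\section{The Noether formula}\label{sec:noether}

By Proposition~\ref{prop:reduction}, it suffices to prove Theorems~\ref{thm:A} and~\ref{thm:B} when $\rho(X)=2$ and $X$ has a theta divisor $\Theta$. \emph{We assume this until \textsection\ref{subsec:examples}.} Then $\Theta$ is $\pi$-ample. In this section we apply Riemann--Roch to $\Theta$ over a general curve.

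\subsection{Singular fibres in codimension one}\label{subsec:fibres}
A vertical prime divisor is numerically proportional to $\ell$, so it is a union of fibres. The preimage of a prime divisor of $B$ is therefore irreducible, and it is reduced by (P1). Let $\Gamma\subset B^{\mathrm{reg}}$ be a general complete intersection curve. Then $Y\coloneqq\pi^{-1}(\Gamma)$ is smooth and the fibres of $Y\to\Gamma$ are reduced.

We recall the structure of the critical locus; compare~\cite{HO}. Near a point $b\in\Gamma$, the Hamiltonian fields of $n-1$ local equations of $\Gamma$ are linearly independent along $Y$. They define a locally free action of $\CC^{n-1}$ on a neighbourhood of $Y_b$ in $Y$ which preserves the fibres. The critical locus is invariant and has dimension at most $n-1$. It is therefore a disjoint union of compact orbits $Z_i$. Transversally to $Z_i$, the map $Y\to\Gamma$ has a plane curve singularity, of Milnor number $\kappa_i$. Put
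\[
e_b\coloneqq\sum_{Z_i\subset Y_b}\kappa_i\,\frac{\Theta^{n-1}\cdot Z_i}{(n-1)!}.
\]
Each fraction is a positive integer, since $Z_i$ is an abelian variety. We give each component of $\Delta$ the multiplicity $e_b$ of its general point $b$.

\begin{lemma}\label{lem:local}
The monodromy $\tau_b$ around $b$ satisfies
\[
\rk(\tau_b-1)+|\Phi(\tau_b)|-1\leq e_b.
\]
\end{lemma}

\begin{proof}
The vanishing cycles form local systems $\mathcal H_i$ of rank $\kappa_i$ on the $Z_i$. With rational coefficients we have an exact sequence
\[
H^1(Y_b)\to H^1(F)\to\bigoplus_iH^0(Z_i,\mathcal H_i)\to H^2(Y_b)\to H^2(F).
\]
The second map has rank at least $\rk(\tau_b-1)$. If $Y_b$ has $k$ components, their classes span a subspace of dimension $k-1$ in the kernel of the last map. So $\rk(\tau_b-1)+k-1\leq e_b$.

Over $\widehat\OO_{\Gamma,b}$ the generic fibre is an abelian variety. The component group of its N\'eron model is $\Phi(\tau_b)$~\cite[Exp.~IX, \textsection11]{SGA7}. Every rational point extends to a section through the smooth locus of $Y\to\Gamma$, so this locus meets every component of the N\'eron model under the canonical map. Hence $|\Phi(\tau_b)|\leq k$.
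\end{proof}

\subsection{The degree of the discriminant}

\begin{proof}[Proof of Theorem~\ref{thm:B}(i)]
Let $Z\subset Y$ be the critical scheme. The composition $\Omega_X\cong T_X\to\pi^\ast T_B$ induces an exact sequence on $Y$,
\[
0\to\Omega_{Y/\Gamma}\to\pi^\ast T_B\to\OO_Z\otimes\pi^\ast T_\Gamma\to0.
\]
The first map is injective because the fibres are reduced. The normal bundle of $Z_i$, and the graded pieces of $\OO_Z$ for the powers of the ideal of $Z_i$, are homogeneous under $\CC^{n-1}$. Their rational Chern classes vanish. By Grothendieck--Riemann--Roch,
\[
\operatorname{ch}(\OO_Z)=z\coloneqq\sum_i\kappa_i[Z_i],\qquad z^2=0.
\]
It follows that $\operatorname{ch}(T_Y)=n+1+c_1-z$, where $c_1=\pi^\ast(K_B|_\Gamma-K_\Gamma)$. As $c_1^2=c_1z=0$,
\[
\operatorname{td}(Y)=1+\tfrac12c_1+\tfrac1{12}z.
\]

The higher direct images of $\OO_Y(\Theta)$ vanish by relative Kodaira vanishing. Its direct image is a line bundle, and it is trivial because $\Theta$ contains no fibre of $Y$. Thus $\chi(\OO_Y(\Theta))=\chi(\OO_\Gamma)$. Put $\gamma=\deg\OO_\Gamma(1)$. Since $K_B=\OO(-|w|)$, Riemann--Roch gives
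\[
0=\frac{\Theta^{n+1}\cdot Y}{(n+1)!}-\frac{|w|}{2}\gamma+\frac{\deg\Delta}{12}\gamma.
\]
Comparing the coefficients of $s^n$ and $s^{n-1}$ in the Fujiki relation for $\Theta+s\ell$, we get
\[
\frac{\Theta^{n+1}\ell^{n-1}}{(n+1)!}=-c\,\frac{\Theta^n\ell^n}{n!}.
\]
So the first term above is $-c\gamma$, and the formula follows.

Suppose that $c>0$, so that $q_X(\Theta)<0$. By~\cite[Thm.~1.2]{LMP}, $\Theta$ can be contracted on a birational model which is a locally trivial deformation of $X$. The general non-trivial fibre $R$ is a smooth rational curve, or two such curves meeting transversally once, and its class is proportional to $q_X(\Theta,-)$. These fibres form a family of dimension $2n-2$, while the singular locus has dimension at most $2n-4$. Hence $R$ lies in the smooth locus, and adjunction gives $\Theta\cdot R=-2$. Therefore $1/c=\ell\cdot R$. This is an integer, because the Weil divisor $\ell$ is Cartier near $R$.
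\end{proof}

\section{Lattices attached to ruling lines}\label{sec:lattices}

This section embeds $T(X)$ in the cohomology of $\VV$ on several punctured spheres and computes the associated lattices.

\subsection{Local systems on a punctured sphere}
Consider a symplectic local system $\mathbb U$ with stalk $V$ on a punctured sphere. Let $j$ be the inclusion into the sphere and let $\tau_1,\dots,\tau_k$ be the local monodromies. Cup product gives a non-degenerate symmetric form on $H\coloneqq H^1(S^2,j_\ast\mathbb U_\QQ)$. If $V_\QQ$ has no invariants, the Euler characteristic gives
\begin{equation}\label{eq:euler}
\dim H=\sum_i\rk(\tau_i-1)-4n.
\end{equation}

\begin{lemma}\label{lem:lattice}
Assume that $V\otimes\QQ/\ZZ$ has no invariants. Then $H$ contains an integral lattice $L$ of full rank with $L^\vee/L\cong\bigoplus_i\Phi(\tau_i)$. If the classes of $x,y\in L^\vee$ are represented by $x_i,y_i\in V$, and $x_i=(\tau_i-1)\xi_i$ with $\xi_i\in V_\QQ$, then
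\[
x\cdot y\equiv\pm\sum_i\langle\xi_i,y_i\rangle\pmod\ZZ.
\]
In particular, $\dim H$ is at least the minimal number of generators of $\bigoplus_i\Phi(\tau_i)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the complement of small open discs around the punctures. By the assumption, $H^1(\Sigma,\mathbb U)$ is torsion-free. By unimodularity, the coinvariants $H_0(\Sigma,\mathbb U)=H^2(\Sigma,\partial\Sigma;\mathbb U)$ vanish. We obtain an exact sequence
\[
H^1(\Sigma,\partial\Sigma;\mathbb U)\to H^1(\Sigma,\mathbb U)\to\bigoplus_iV/(\tau_i-1)V\to0.
\]
Let $L$ be the image of the first map. Poincar\'e--Lefschetz duality identifies $L^\vee$ with the saturation of $L$ in $H^1(\Sigma,\mathbb U)$, which gives $L^\vee/L$.

To compute $x\cdot y$, turn an integral cocycle for $x$ into a relative one by subtracting the coboundary of $\xi_i$ along the $i$-th boundary circle. The only non-integral contributions to the cup product are then the boundary terms $\pm\langle\xi_i,y_i\rangle$.
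\end{proof}

For an involution $g$, the lattice $V$ is a sum of trivial, sign and regular $\ZZ[g]$-modules. If $V^\pm$ are the eigenlattices, it follows that
\begin{equation}\label{eq:involution}
\Phi(g)\cong(\ZZ/2)^s,\qquad s\geq\rk V^--\rk V^+.
\end{equation}

\begin{corollary}\label{cor:parity}
In Lemma~\ref{lem:lattice}, assume that $H$ has signature $(2,r-2)$ up to sign, with $22\leq r\leq24$. Assume that $\tau_1$ is an involution with $\Phi(\tau_1)\cong(\ZZ/2)^s$, and that $\bigoplus_{i>1}\Phi(\tau_i)\cong(\ZZ/N)^r$ for some odd $N\geq1$. Then $s\leq r-2$.
\end{corollary}

\begin{proof}
For $x\in L^\vee$ we may take $\xi_1=-x_1/2$, and then $\langle\xi_1,x_1\rangle=0$. So $x\cdot x\in\frac1N\ZZ$, and the rescaled lattice $L^\vee(2N)$ is even. Its discriminant is $2^{r-s}$. If $r-s\leq1$, its signature is $0$ or $\pm1$ modulo $8$ by Milgram's formula~\cite[App.~4]{MH}. But $4-r$ is $6$, $5$ or $4$ modulo $8$.
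\end{proof}

\subsection{The general ruling line}
Write points of $\CC^{n+1}$ as $(u,y)$, with $u$ of weight $w_0$. For general $y$, the \emph{ruling line} is
\[
C\coloneqq\{[u:y]\mid u\in\CC\}\cup\{b_0\}.
\]
Away from the vertex it meets $\Delta$ transversally, at general points $b$. Summing over these points, put
\[
\nu\coloneqq\sum_b\rk(\tau_b-1),\qquad\varepsilon\coloneqq\sum_b\bigl(|\Phi(\tau_b)|-1\bigr).
\]
The equation of $\Delta$ has degree at most $\deg\Delta/w_0$ in $u$. Lemma~\ref{lem:local} and Theorem~\ref{thm:B}(i) therefore give
\begin{equation}\label{eq:noether}
w_0(\nu+\varepsilon)\leq6|w|+12.
\end{equation}

Put $H_1\coloneqq H^1(C,j_\ast\VV_\QQ)$, and let $Y_C\to X$ be a smooth projective model of the family over $C$. By~\cite{Zuc}, $H_1$ is a Hodge structure of weight two, polarised by cup product. It is the kernel of $H^2(Y_C,\QQ)\to H^2(F,\QQ)$ modulo classes of fibre components. The form $\sigma$ is non-zero on $Y_C$, which has dimension $n+1$. Since $T(X)$ is irreducible, we get an embedding
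\begin{equation}\label{eq:embedding}
T(X)\hookrightarrow H_1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
The ruling lines are the fibres of a rational map, so the monodromy group of $C$ is normal in that of $B$. It is non-trivial because $H_1\neq0$. By Lemma~\ref{lem:basic}(i) it has no invariants in $V_\QQ$. The vertex contributes at most $2n$ to the sum in~\eqref{eq:euler}. Hence $b_2(X)-2\leq\dim H_1\leq\nu-2n$, and we conclude by~\eqref{eq:noether}.
\end{proof}

\subsection{Symmetries from the singular strata}
\emph{From now until \textsection\ref{subsec:examples} we also assume the hypotheses of Theorem~\ref{thm:A}.} Thus $w_0=p>w_1$ and $\pi$ is transversal.

By Lemma~\ref{lem:basic}(iii), a generator $h$ of the isotropy group at the vertex acts on $V$ with eigenvalues $\zeta^{\pm w_1},\dots,\zeta^{\pm w_n}$, where $\zeta$ is a primitive $p$-th root of unity. So $V$ is a projective $\ZZ[\zeta]$-module, and
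\begin{equation}\label{eq:vertex}
\Phi(h)\cong(\ZZ/p)^M,\qquad M\coloneqq\frac{2n}{p-1}.
\end{equation}
Each primitive $p$-th root of unity has multiplicity $M$. Hence for $p$ odd and $0<m<p$, the weights $m$ and $p-m$ together occur exactly $M$ times.

Since $b_0\notin\Delta$, the equation of $\Delta$ is monic in $u$. By Zariski--van Kampen, $C$ carries the whole monodromy group. In particular, Lemma~\ref{lem:lattice} applies to it.

\begin{lemma}\label{lem:signature}
The Hodge structure $H_1$ has $h^{2,0}=1$.
\end{lemma}

\begin{proof}
Parametrise $C$ by the orbifold line $\mathcal C$ with weights $(p,1)$. A class of type $(2,0)$ is a holomorphic $2$-form on $Y_C$ which vanishes on the fibres. Contracting it with Hamiltonian fields gives a section of $\omega_{\mathcal C}\otimes T_\BB$ over the smooth fibres, and this section determines the form. It extends over $C\cap\Delta$, since the fibres there contain smooth points of $\pi$. It extends over the vertex by Lemma~\ref{lem:basic}(iii), since it is square integrable for the Hodge metric. The Euler sequence reads
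\[
0\to\omega_{\mathcal C}\to\bigoplus_i\OO_{\mathcal C}(w_i-p-1)\to\omega_{\mathcal C}\otimes T_\BB\to0.
\]
The middle term has no sections, so $h^{2,0}\leq h^1(\omega_{\mathcal C})=1$. Equality holds by~\eqref{eq:embedding}.
\end{proof}

Put $\beta\coloneqq\max\{b_2(X)-2,\,M\}$. The two inequalities of Theorem~\ref{thm:A} amount to $\beta\leq22$.

\begin{proposition}\label{prop:sectors}
Let $1\leq m<p$ with $n_m\geq1$. Then $m$ divides $\nu$, and
\begin{equation}\label{eq:sectors}
r_m\coloneqq\frac{\nu}{m}-2n_m+2\qquad\text{satisfies}\qquad\beta\leq r_m\leq r_1=\nu-2n.
\end{equation}
If moreover $p$ is odd, $n_2\geq1$, $\varepsilon=0$ and $r_2=M\in\{22,23,24\}$, then
\begin{equation}\label{eq:parity}
2n-4(n_2-1)\leq M-2.
\end{equation}
\end{proposition}

\begin{proof}
For $m=1$, combine~\eqref{eq:euler},~\eqref{eq:embedding},~\eqref{eq:vertex} and Lemma~\ref{lem:lattice}.

Let $m\geq2$, and let $f(u,y)$ be the reduced equation of $\Delta$. By transversality there is a point $[0:y_0]\in B_m$ with $f(0,y_0)\neq0$. The group $\boldsymbol\mu_m\subset\CC^\ast$ fixes $y_0$ and rotates the $u$-line faithfully. It therefore permutes the roots of $f(u,y_0)$ freely. Choose an invariant family of small disjoint discs around these roots. Choose an invariant ball $U$ around $y_0$ so small that all the roots of $f(u,y)$ lie in the discs for $y\in U$.

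Consider the graphs of continuous maps $\phi\colon\CC\to U$ which take a constant general value on each disc. The general points of $U$ form a connected set, and $U$ is convex. Hence any two such graphs are isotopic through graphs meeting $\{f=0\}$ transversally at smooth points. A constant $\phi$ gives the ruling line. As the discs are permuted freely, we may instead take $\phi$ to be $\boldsymbol\mu_m$-equivariant, and equal to $y_0$ near $0$ and $\infty$.

The quotient of this last graph is a punctured sphere $C_m$ mapping to $\BB\setminus\Delta$. Up to isotopy, $C$ is its cyclic cover of degree $m$ branched at $0$ and $\infty$. The local monodromies on $C_m$ are:
\begin{itemize}
\item one $\tau_b$ for each orbit of $m$ points of $C\cap\Delta$;
\item at $0$, a generator $g$ of $\boldsymbol\mu_m$, whose invariants have rank $2(n_m-1)$ by Lemma~\ref{lem:basic}(iii);
\item at $\infty$, a generator of the isotropy group at the vertex.
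\end{itemize}
So $m$ divides $\nu$, and $H_m\coloneqq H^1(C_m,j_\ast\VV_\QQ)$ has dimension $r_m$ by~\eqref{eq:euler}.

Pull-back embeds $H_m$ in $H_1$ and multiplies the form by $m$. Its image contains $T(X)$, since the Leray classes of $T(X)$ are defined on all of $\BB\setminus\Delta$. Thus $b_2(X)-2\leq r_m\leq r_1$, and by Lemma~\ref{lem:signature} the signature of $H_m$ is $(2,r_m-2)$ up to sign. The sphere $C_m$ also carries the whole monodromy group, so Lemma~\ref{lem:lattice} and~\eqref{eq:vertex} give $r_m\geq M$.

For the last claim, apply Corollary~\ref{cor:parity} to $C_2$ with $\tau_1=g$ and $N=p$. By~\eqref{eq:involution}, $s\geq2n-4(n_2-1)$.
\end{proof}

\section{The bound on the second Betti number}\label{sec:bound}

We now combine the upper bound~\eqref{eq:noether} on $\nu$ with the lower bounds~\eqref{eq:sectors}. Theorem~\ref{thm:A} follows from Propositions~\ref{prop:two},~\ref{prop:three} and~\ref{prop:large}.

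\subsection{The primes $2$ and $3$}

\begin{proposition}\label{prop:two}
If $B=\PP(1^n,2)$, then $n\leq10$ and $b_2(X)\leq n+14$.
\end{proposition}

\begin{proof}
Here $h=-1$ and $M=2n$. By~\eqref{eq:noether} and~\eqref{eq:sectors},
\[
\max\{b_2(X)-2,\,2n\}\leq r_1\leq n+12-\varepsilon.
\]
Suppose that $n\geq11$. Then $n\leq12$ and $\varepsilon\leq1$. If $\varepsilon=1$, the discriminant group in Lemma~\ref{lem:lattice} is $(\ZZ/2)^{2n+1}$. This gives $2n+1\leq n+11$, which is false. So $\varepsilon=0$, and $22\leq r_1\leq24$. Corollary~\ref{cor:parity}, with $\tau_1=h$ and $N=1$, now gives $2n\leq r_1-2\leq n+10$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:three}
If $p=3$, then $\beta\leq22$. Equality forces $B=\PP(1^{15},2^6,3)$ or $B=\PP(1^{15},2^7,3)$.
\end{proposition}

\begin{proof}
Here $M=n$. Put $a=n_2$, so that $|w|=n+a+3$. Then~\eqref{eq:noether} reads $\nu+\varepsilon\leq2n+2a+10$. Assume that $\beta\geq22$. From $r_1\leq2a+10$ we get $a\geq6$. Hence~\eqref{eq:sectors} applies to $m=2$ and gives
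\[
n\leq\beta\leq r_2\leq n+7-a-\varepsilon/2.
\]
So $a$ is $6$ or $7$.

If $a=6$, then $\beta=r_2=r_1=22$. Thus $\nu=2n+22$ and $r_2=n+1$, so $n=21$.

If $a=7$, then $\varepsilon=0$ and $22\leq\beta=r_2=n\leq r_1\leq24$. By~\eqref{eq:parity} we have $2n-24\leq n-2$, so $\beta=n=22$.
\end{proof}

\subsection{Larger primes}

\begin{proposition}\label{prop:large}
If $p\geq5$, then $\beta\leq21$.
\end{proposition}

\begin{proof}
Write $p=2k+1$ and assume that $\beta\geq22$. For $k<m<p$, the weight $m$ occurs $n_m$ times and the weight $p-m$ occurs $M-n_m$ times. Since $n=kM$,
\[
6|w|=6p+3(k+1)n+6\sum_{m=k+1}^{2k}(2m-p)n_m.
\]
By~\eqref{eq:sectors} and $M\leq\beta$,
\[
n\leq\min\Bigl\{k\beta,\frac{\nu-\beta}2\Bigr\},\qquad 2n_m\leq\max\Bigl\{0,\frac\nu m-\beta+2\Bigr\}.
\]
Substituting in~\eqref{eq:noether} gives $G(\nu)\geq p\varepsilon\geq0$, where
\begin{multline*}
G(x)\coloneqq6p+12-px+3(k+1)\min\Bigl\{k\beta,\frac{x-\beta}2\Bigr\}\\
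+3\sum_{m=k+1}^{2k}(2m-p)\max\Bigl\{0,\frac xm-\beta+2\Bigr\}.
\end{multline*}

Put $S=\sum_{m=k+1}^{2k}1/m$. The trapezoid rule gives $S\geq\log2-1/(4k)$. On $[\beta,p\beta]$ the function $G$ is convex, and $G(\beta)=6p+12-p\beta<0$. On $[p\beta,\infty)$ it is affine, of slope $2p-3-3pS<0$. Since $\nu\geq\beta$, we must have
\[
0\leq G(p\beta)=a_p-d_p\beta,
\]
where $a_p=6p+12+6k^2$ and $d_p=3p^2S-2p^2+3k+3$. The first values are
\[
\begin{array}{c|cccc}
p&5&7&11&13\\\hline
a_p&66&108&228&306\\
d_p&2.75&4.65&10.365\ldots&14.177\ldots
\end{array}
\]
For $p=11$ and $p=13$ we see that $22d_p>a_p$. The same holds for $p\geq17$, because then
\[
d_p\geq(3\log2-2)p^2-\frac3{2(p-1)}>0.0794\,p^2-0.1,\qquad a_p=1.5\,p^2+3p+13.5.
\]
So either $p=5$ and $\beta\leq24$, or $p=7$ and $\beta\leq23$. In both cases $G(p\beta)<6$.

On $[(p-1)\beta,p\beta]$ the function $G$ is affine, of slope $2.75$ for $p=5$ and $4.05$ for $p=7$. To the right of $p\beta$ its slopes are $-1.75$ and $-1.95$ respectively. Together with convexity, $G(\nu)\geq0$ now gives
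\[
p\beta-2\leq\nu\leq p\beta+3.
\]
If $n_m=0$ for some $k<m<p$, then the corresponding summand of $G(\nu)$, which exceeds $6$, could be omitted from the inequality $G(\nu)\geq0$. This is impossible. Hence every such $m$ divides $\nu$, by Proposition~\ref{prop:sectors}.

For $p=7$ this gives $60\mid\nu$ with $152\leq\nu\leq164$, a contradiction. For $p=5$ it gives $12\mid\nu$, so $(\beta,\nu)$ is $(22,108)$ or $(24,120)$. In both cases $G(\nu)=0$, so $\varepsilon=0$ and all the inequalities used are equalities. The first case gives $n=43$, although $n=2M$ is even. The second gives
\[
n=48,\qquad M=24,\qquad B=\PP(1^{20},2^{15},3^9,4^4,5).
\]
Then $n_2=19$ and $r_2=24=M$. Inequality~\eqref{eq:parity} becomes $24\leq22$, a contradiction.
\end{proof}

\subsection{Sharpness}\label{subsec:examples}
It remains to check that the known examples fall under Theorem~\ref{thm:A}. Both have a rational section, so they satisfy (P1).

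\begin{example}[K3-del Pezzo double covers]
Let $(S,H)$ be a very general K3 double cover of a del Pezzo surface of degree $n-1$, where $2\leq n\leq10$ and $H$ is the pull-back of the anticanonical class. Carini's variety has $b_2=n+14$ and is fibred over $|H|/\iota=\PP(1^n,2)$, where $\iota$ is the covering involution~\cite{Car}. After pull-back to $|H|$, its general fibres are the Jacobians of the curves in $|H|$, and the Prym involution preserves their principal polarisations.

A general pencil in $|H|$ has only integral members. Its total space is simply connected and has a section, so its Jacobian has no torsion section. This gives (P3). The vertex corresponds to the ramification curve, which is smooth, so the fibration is transversal.
\end{example}

\begin{example}[Cubic fivefolds]
Let $\{f=0\}\subset\PP^5$ be a general cubic fourfold. The variety of~\cite{LLX} has $b_2\geq24$. It compactifies the family of intermediate Jacobians of the fivefolds
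\[
f+zf_2+z^2f_1+uz^3=0,\qquad[f_2:f_1:u]\in\PP(1^{15},2^6,3).
\]
The fivefolds $f+z^3$ and $f+z^2f_1$, with $f_1$ general, are smooth. Hence the fibration is transversal. A general ruling line is a Morsification of $f$. Its vanishing cycles are primitive and generate the middle homology of the fivefold, which gives (P3). Here $\nu=2^6$, so~\eqref{eq:noether} is the equality $3\cdot64=6\cdot30+12$, and $r_1=r_2=22$.
\end{example}

\end{document}
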